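\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the deviation results\\ for hashing with linear probing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein, Lagnoux, and Petit determined the moderate and large deviations of the total displacement in hashing with linear probing. We give a short proof of their main theorem, on the four regimes of upper deviations in sparse tables. All four upper bounds come from one exponential inequality, which rests on the subadditivity of the cost of a block. All four lower bounds come from one comparison with unconditioned sums, which rests on monotonicity in the number of items. We also recover their results on lower deviations and on full tables.
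\end{abstract}

\section{Introduction}

In hashing with linear probing, $n$ items are stored one after the other in a circular table of $m\ge n$ cells. Each item receives a random address and takes the first free cell from that address on. The cost of building the table is the \emph{total displacement} $d_{m,n}$, the sum of the distances travelled by the items.

Knuth computed its mean \cite{Knuth}; see \cite{Zwick} for a recent short derivation. Flajolet, Poblete, and Viola \cite{FPV} found its limit law, which is of Airy type for full tables ($n=m$) and Gaussian for sparse tables ($n/m$ fixed in $(0,1)$). Janson \cite{Janson01} treated all ranges of $n$ and represented $d_{m,n}$ as a conditioned sum of i.i.d.\ variables, one for each block of the table. These variables have stretched exponential tails, so the conditional deviation theorems of Gamboa, Klein, and Prieur \cite{GKP} do not cover them.

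The deviations of $d_{m,n}$ were obtained by Klein, Lagnoux, and Petit \cite{KLP}, whose main result is Theorem~\ref{th:upper} below. Their proof is the only one we know of. It uses deviation principles for empirical measures, local limit theorems for tilted triangular arrays, and a separate paper on semiexponential arrays \cite{KLParray}. For deviations of order $m^2$ it also uses a minimax theorem and a delicate convexity property of the rate function for full tables.

The proof given here needs none of these. It has three ingredients.
\begin{enumerate}
\item The displacement in a single block is comparable to a sum of independent uniform variables. This gives a tail bound valid for blocks of every size (Lemma~\ref{lem:uniform}).
\item Merging two blocks does not increase their total cost, by Jensen's inequality. All the long blocks can therefore be treated as one, inside a single exponential moment (Proposition~\ref{prop:master}).
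\item The displacement increases with the number of items. With a renewal estimate, this turns Janson's conditioning into a one-sided constraint, at the price of a constant factor (Proposition~\ref{prop:decond}).
\end{enumerate}
The outside inputs are the theorems of Cram\'er and G\"artner--Ellis, Knuth's formula for the mean, and the first two moments of a block, computed in \cite{Janson01}. No result of \cite{KLP} or \cite{KLParray} is used.

Several ideas are borrowed. The statements, the use of Janson's representation, and the scenarios behind the lower bounds (one long block, a Gaussian bulk, or both) come from \cite{KLP}. So does the reduction of a full table to a linear statistic by rotation; a sum of independent addresses plays the same role in the work of van der Hofstad and Spencer \cite{HS}. Separating small from large summands is the method of Nagaev \cite{Nagaev}, carried out on the logarithmic scale in \cite{BKLP,KLParray}. Monotonicity was used to remove a conditioning in limit theorems by Nerman \cite{Nerman} and Janson \cite{Janson07}. Subtracting the regression on the conditioning variable is standard for conditioned sums. For related results on areas under unconditioned random walks, see \cite{DM,BBRZ}.

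Section~\ref{sec:main} contains the statements and Section~\ref{sec:full} deals with full tables. Section~\ref{sec:inter} recalls Janson's representation and proves the two key inequalities. They are applied to sparse tables in Section~\ref{sec:sparse}.

\section{Setting and main results}\label{sec:main}

\subsection{Model}

The addresses are independent and uniform on $\{1,\dots,m\}$. At the end, $N=m-n$ cells are empty. A \emph{block} consists of an empty cell and the run of occupied cells, possibly of length zero, just before it. We use three elementary facts.
\begin{itemize}
\item \emph{Size.} One has $0\le d_{m,n}\le n(n-1)/2$.
\item \emph{Monotonicity.} A new item does not move the earlier ones. So, in the natural coupling, $0\le d_{m,n+1}-d_{m,n}<m$.
\item \emph{Rotation.} Shifting all addresses cyclically preserves $d_{m,n}$. So, given $d_{m,n}$, all cells are equally likely to be empty. Thus the event that cell $m$ is empty has probability $N/m$ and is independent of $d_{m,n}$.
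\end{itemize}
Theorems~\ref{th:mdfull} to~\ref{th:upper} below are Theorems 2, 3, 7, 8, and 9 in the arXiv version of \cite{KLP}.

\subsection{Deviations in full tables}

For $0\le\delta<1/2$, let $\lambda(\delta)$ be the smallest real root of
\begin{equation}\label{eq:lambda}
\bigl(\lambda(\delta+\tfrac12)-1\bigr)(1-e^\lambda)=\lambda,
\end{equation}
and put $J(\delta)=(\frac12-\delta)\lambda(\delta)+\log\bigl(1-(\frac12+\delta)\lambda(\delta)\bigr)$. Put $J(\delta)=\infty$ for $\delta\ge1/2$.

\begin{thm}[Moderate deviations]\label{th:mdfull}
If $3/2<\alpha<2$ and $\delta\ge0$, then
\[
m^{3-2\alpha}\log\Prob(d_{m,m}\ge m^\alpha\delta)\to-6\delta^2 .
\]
\end{thm}

\begin{thm}[Large deviations]\label{th:ldfull}
If $\delta\ge0$, then $m^{-1}\log\Prob(d_{m,m}\ge m^2\delta)\to-J(\delta)$.
\end{thm}

\subsection{Deviations in sparse tables}

Now $m\to\infty$ and $n/m\to\mu\in(0,1)$. We write $d=d_{m,n}$ and $\kappa(\rho)=\rho-1-\log\rho$, and we set
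\begin{gather*}
\beta=\frac{\mu}{1-\mu},\qquad \kappa=\kappa(\mu),\qquad
q=\inf_{0<\delta<1/2}\frac{\kappa+J(\delta)}{\sqrt\delta},\\
\sigma^2=\sigma^2(\mu)=\frac{6\mu^2-6\mu^3+4\mu^4-\mu^5}{12(1-\mu)^5}.
\end{gather*}
These constants are positive, and $m/N\to1+\beta$. Let
\[
\Lambda(s,t)=\log\sum_{l\ge1}\frac{e^{(s-\mu)l}(\mu l)^{l-1}}{l!}\,\E e^{t d_{l,l-1}},
\qquad \Lambda_0(s)=\Lambda(s,0).
\]
A star denotes the Fenchel--Legendre transform.

\begin{thm}[Lower moderate deviations]\label{th:lmd}
If $1/2<\alpha<1$ and $y\ge0$, then
\[
N^{1-2\alpha}\log\Prob(d-\E d\le-N^\alpha y)\to-\frac{y^2}{2\sigma^2}.
\]
\end{thm}

\begin{thm}[Lower large deviations]\label{th:lld}
If $y\ge0$ and $y\ne\beta^2/2$, then
\[
N^{-1}\log\Prob(d-\E d\le-Ny)\to-\Lambda^*(1+\beta,\ \beta^2/2-y).
\]
\end{thm}

The value $y=\beta^2/2$ is not excluded in \cite{KLP}, but the formula can fail there (Remark~\ref{rem:boundary}). The main theorem is the following.

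\begin{thm}[Upper deviations]\label{th:upper}
Let $y\ge0$ and $P_N=\Prob(d-\E d\ge N^\alpha y)$.
\begin{enumerate}
\item[(i)] If $1/2<\alpha<2/3$, then $N^{1-2\alpha}\log P_N\to-y^2/(2\sigma^2)$.
\item[(ii)] If $\alpha=2/3$, then $N^{-1/3}\log P_N\to-I(y)$, where
\[
I(y)=\begin{cases}
y^2/(2\sigma^2)&\text{if } y\le\frac32(q\sigma^2)^{2/3},\\
q\sqrt{(1-t(y))y}+t(y)^2y^2/(2\sigma^2)&\text{otherwise,}
\end{cases}
\]
and $t(y)$ is the smallest root in $[0,1]$ of $t^3-t^2+q^2\sigma^4/(4y^3)$.
\item[(iii)] If $2/3<\alpha<2$, then $N^{-\alpha/2}\log P_N\to-q\sqrt y$.
\item[(iv)] If $\alpha=2$ and $y<\beta^2/2$, then
\[
N^{-1}\log P_N\to-\inf_{\delta>0}\Bigl[\sqrt{y/\delta}\,\bigl(\kappa+J(\delta)\bigr)+\Lambda_0^*\bigl(1+\beta-\sqrt{y/\delta}\bigr)\Bigr].
\]
If $\alpha=2$ and $y\ge\beta^2/2$, the limit is $-\infty$.
\end{enumerate}
\end{thm}

We obtain (i), (ii), and (iii) together, as special cases of one estimate.

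\begin{thm}[The first three regimes]\label{th:unified}
Suppose that $N^{1/2+\eta}\le z\le N^{2-\eta}$ for some fixed $\eta>0$. Then $\log\Prob(d-\E d\ge z)\sim-R_N(z)$, where
\[
R_N(z)=\min\Bigl\{\frac{x^2}{2N\sigma^2}+q\sqrt w\ :\ x,w\ge0,\ x+w\ge z\Bigr\}.
\]
\end{thm}

\section{Proofs: full tables}\label{sec:full}

Throughout the paper we use two textbook results, in the following form.
\begin{itemize}
\item \emph{Cram\'er's theorem} \cite[Theorem 2.2.3 and Corollary 6.1.6]{DZ}. The mean of $k$ i.i.d.\ random vectors satisfies, at speed $k$, the large deviation lower bound for open sets and the upper bound for compact sets. The rate function is the Fenchel--Legendre transform of the log-Laplace transform. No integrability is required.
\item \emph{The G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DZ}. Suppose that $v_N\to\infty$ and that $v_N^{-1}\log\E e^{v_N\langle s,\xi_N\rangle}\to\phi(s)$ for every vector $s$, with $\phi$ finite and differentiable. Then $\xi_N$ satisfies the large deviation principle at speed $v_N$ with rate function $\phi^*$.
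\end{itemize}

Let $U_1,U_2,\dots$ be independent and uniform on $(-1/2,1/2)$, and let $\Sigma_l=U_1+\dots+U_{l-1}$.

\begin{lem}\label{lem:uniform}
For all $l\ge1$ and $a\in\R$,
\[
\Prob(l\Sigma_l\ge a+l)\le\Prob(d_{l,l-1}\ge a)\le l\,\Prob(l\Sigma_l\ge a).
\]
\end{lem}

\begin{proof}
Take $V_i=\lceil l(1/2-U_i)\rceil$, $i<l$, as addresses, and let $D=\binom l2-\sum_{i<l}V_i$. Then $l\Sigma_l-l\le D\le l\Sigma_l$. The displacement of an item is at least its final position minus its address. The final positions are distinct, so $d_{l,l-1}\ge D$. This gives the first inequality.

If cell $l$ stays empty, no item wraps around and the final positions are $1,\dots,l-1$, so $d_{l,l-1}=D$. This event has probability $1/l$ and is independent of $d_{l,l-1}$. This gives the second inequality.
\end{proof}

The log-Laplace transform of $U_1$ is $\psi(t)=t/2+\log\bigl((1-e^{-t})/t\bigr)\ge0$. Its derivative $\psi'(t)=(1-e^{-t})^{-1}-1/t-1/2$ is an odd increasing bijection from $\R$ onto $(-1/2,1/2)$. For $\lambda\ne0$, equation \eqref{eq:lambda} says exactly that $\psi'(-\lambda)=\delta$, and then $\psi(-\lambda)=-\lambda/2-\log(1-(\frac12+\delta)\lambda)$. Hence
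\[
J(\delta)=\sup_{t\ge0}\,\bigl(t\delta-\psi(t)\bigr)\qquad(\delta\ge0),
\]
the case $\delta\ge1/2$ following from $\psi(t)\le t/2-\log t$. So $J$ is convex, nondecreasing, and lower semicontinuous. It vanishes at $0$ and is continuous on $[0,1/2)$. Combining Lemma~\ref{lem:uniform} with Chernoff's bound and with Cram\'er's theorem, we get
\begin{gather}
\Prob(d_{l,l-1}\ge a)\le l\,e^{-lJ(a/l^2)}\qquad\text{for all }l\ge1,\ a\ge0,\label{eq:fullup}\\
l^{-1}\log\Prob(d_{l,l-1}\ge a)\to-J(\delta)\qquad\text{if }l\to\infty,\ a/l^2\to\delta\in[0,1/2).\label{eq:fulllim}
\end{gather}

\begin{proof}[Proof of Theorems \ref{th:mdfull} and \ref{th:ldfull}]
Recall that $0\le d_{m,m}-d_{m,m-1}<m$. Theorem~\ref{th:ldfull} follows from \eqref{eq:fulllim} if $\delta<1/2$, and from $d_{m,m}<m^2/2$ otherwise. Since $\psi(t)\sim t^2/24$ at $0$, the G\"artner--Ellis theorem applies to $\Sigma_m/m^{\alpha-1}$, with speed $m^{2\alpha-3}$ and rate function $6\delta^2$. Lemma~\ref{lem:uniform} then gives Theorem~\ref{th:mdfull}.
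\end{proof}

\section{Interlude}\label{sec:inter}

\subsection{Janson's reformulation}

Let $0<\rho<1$. Let $X$ have the Borel distribution
\begin{equation}\label{eq:borel}
\Prob(X=l)=e^{-\rho l}\frac{(\rho l)^{l-1}}{l!}
=\frac{e^{-\kappa(\rho)l}}{\rho l}\cdot\frac{l^le^{-l}}{l!}\qquad(l\ge1).
\end{equation}
Given $X=l$, let $Y$ have the law of $d_{l,l-1}$; in particular $0\le Y<X^2/2$. Let $(X_i,Y_i)_{i\ge1}$ be independent copies of $(X,Y)$, which we also call blocks. Put $S_k=X_1+\dots+X_k$ and $T_k=Y_1+\dots+Y_k$. For $1\le k\le j$,
\begin{equation}\label{eq:janson}
\mathcal L(T_k\mid S_k=j)=\mathcal L(d_{j,j-k}),\qquad
\Prob(S_k=j)=\frac kj\,e^{-\rho j}\frac{(\rho j)^{j-k}}{(j-k)!}.
\end{equation}

The first identity is Janson's \cite[Lemma 4.1]{Janson01} and the second is the Borel--Tanner formula. We recall the argument. By rotation, $kj^{j-k-1}$ address sequences for $j-k$ items in $j$ cells leave cell $j$ empty, and restricting to them does not change the law of $d_{j,j-k}$. The number of these with successive block lengths $l_1,\dots,l_k$ is
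\[
(j-k)!\prod_{i}\frac{l_i^{\,l_i-2}}{(l_i-1)!}=(j-k)!\,e^{\rho j}\rho^{k-j}\prod_i\Prob(X=l_i).
\]
Given the lengths, the displacements in the blocks are independent copies of the $d_{l_i,l_i-1}$. Both identities follow.

The first two moments of $(X,Y)$ are computed in \cite[Section 4]{Janson01}; see in particular equation (4.31) there. With $\beta_\rho=\rho/(1-\rho)$, they are
\begin{equation}\label{eq:moments}
\begin{gathered}
\E X=1+\beta_\rho,\qquad \E Y=\beta_\rho^2/2,\\
\Var(sX+tY)=\frac{\rho}{(1-\rho)^3}(s+\beta_\rho t)^2+\sigma^2(\rho)t^2 .
\end{gathered}
\end{equation}
Knuth's formula \cite[Section 6.4, Theorem K]{Knuth} reads
\[
\E d=\frac n2\sum_{k\ge1}\Bigl(\frac nm\Bigr)^k\prod_{i=1}^k\Bigl(1-\frac in\Bigr)_+ .
\]
The product lies in $[1-k^2/n,1)$, so
\begin{equation}\label{eq:mean}
0<\frac{n^2}{2N}-\E d=O(1).
\end{equation}

The parameter $\rho$ is free, and we use two values. In both cases, the estimate of $\Prob(S_N=m)$ comes from \eqref{eq:janson} and Stirling's formula.
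\begin{itemize}
\item At speeds $o(N)$ we take $\rho=n/m$. Then $\E S_N=m$ and $\E T_N=n^2/(2N)=\E d+O(1)$. Moreover $\Prob(S_N=m)\ge1/N$ for large $N$.
\item At speed $N$ we take $\rho=\mu$. Then the law of $(X,Y)$ is fixed, with log-Laplace transform $\Lambda$, and $\Prob(S_N=m)=e^{-o(N)}$.
\end{itemize}
For upper bounds, we may therefore simply divide by $\Prob(S_N=m)$. For lower bounds we use the next proposition. Only \eqref{eq:decup} is needed for Theorem~\ref{th:upper}.

\begin{prop}[Removing the conditioning]\label{prop:decond}
For all $\rho\in(0,1)$ and $a\in\R$,
\begin{equation}\label{eq:decup}
\Prob(d\ge a)\ge(1-\rho)\,\Prob(S_N\le m,\ T_N\ge a).
\end{equation}
If moreover $1\le r<N$ is an integer and $h\ge2\E Y/(1-\rho)$, then
\begin{equation}\label{eq:declow}
\Prob(d\le a)\ge\frac{1-\rho}2\,\Prob(m-r\le S_{N-r}\le m,\ T_{N-r}\le a-hr).
\end{equation}
\end{prop}

\begin{proof}
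The walk $(S_k)_{k\ge0}$ is strictly increasing, and it visits any given integer $j\ge0$ with probability at least $1-\rho$. Indeed, for $j\ge1$ and $\xi$ Poisson with mean $\rho j$, \eqref{eq:janson} gives
\[
\sum_{k=1}^j\Prob(S_k=j)=\E(1-\xi/j)_+\ge1-\rho .
\]

The events $\{S_k=m\}$ are disjoint, so monotonicity and \eqref{eq:janson} give
\[
\Prob(d\ge a)\ge\sum_{k=N}^m\Prob(S_k=m)\,\Prob(d_{m,m-k}\ge a)
=\Prob(\exists k\ge N:\ S_k=m,\ T_k\ge a).
\]
Condition on the first $N$ blocks, with $S_N\le m$ and $T_N\ge a$. The walk visits $m$ at some time $k\ge N$ with probability at least $1-\rho$, and $T_k\ge T_N$. This proves \eqref{eq:decup}.

In the same way, $\Prob(d\le a)\ge\Prob(\exists k\le N: S_k=m,\ T_k\le a)$. From $S_{N-r}\in[m-r,m]$, the walk visits $m$ with probability at least $1-\rho$, necessarily within $r$ steps. By Markov's inequality, $T_N-T_{N-r}>hr$ has probability at most $(1-\rho)/2$. This proves \eqref{eq:declow}.
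\end{proof}

\subsection{Tail estimates}

From now on $\rho$ is $n/m$ or $\mu$. Define the \emph{cost} of a block of length $l>0$ and displacement $a\ge0$ by
\[
C(l,a)=l\bigl(\kappa+J(a/l^2)\bigr),\qquad C(0,0)=0 .
\]

\begin{lem}[Merging blocks]\label{lem:merge}
One has $C(l+l',a+a')\le C(l,a)+C(l',a')$ and $C(l,a)\ge q\sqrt a$.
\end{lem}

\begin{proof}
The first inequality holds because $J$ is nondecreasing and convex, and
\[
\frac{a+a'}{(l+l')^2}\le\frac{l}{l+l'}\cdot\frac a{l^2}+\frac{l'}{l+l'}\cdot\frac{a'}{l'^2}.
\]
The second is the definition of $q$ with $\delta=a/l^2$; it is trivial if $\delta\notin(0,1/2)$.
\end{proof}

Let $K=\log^2N$. A block is \emph{short} if its length is at most $K$, and \emph{long} otherwise. We write $\E[V;A]$ for $\E[V\mathbf 1_A]$.

\begin{prop}[Tail of $(X,Y)$]
If $l=l_N\to\infty$ and $a/l^2\to\delta\in(0,1/2)$, then
\begin{equation}\label{eq:oneblock}
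\log\Prob(X=l,\ Y\ge a)\sim-l\bigl(\kappa+J(\delta)\bigr).
\end{equation}
For every fixed $\theta\in(0,1)$,
\begin{equation}\label{eq:long}
\E\bigl[e^{\theta C(X,Y)};X>K\bigr]=o(1/N).
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:fulllim}, \eqref{eq:borel}, and Stirling's formula. By \eqref{eq:fullup} and \eqref{eq:borel},
\[
\Prob(X=l,\ Y=a)\le\rho^{-1}e^{-l(\kappa(\rho)+J(a/l^2))}.
\]
Given $X=l$, the variable $Y$ takes at most $l^2$ values. So the expectation in \eqref{eq:long} is at most $\rho^{-1}\sum_{l>K}l^2e^{-(\kappa(\rho)-\theta\kappa)l}$. This is $o(1/N)$ because $\kappa(\rho)\to\kappa>0$ and $K\gg\log N$.
\end{proof}

Let $L$ and $W$ be the total length and the total displacement of the long blocks among the first $N$. We write $\sum_{\mathrm{short}}$ for a sum over the short blocks among the first $N$.

\begin{prop}[Exponential inequality]\label{prop:master}
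Fix $\theta\in(0,1)$. For $N$ large enough and every real function $g$,
\begin{equation}\label{eq:master}
\E\exp\Bigl(\sum_{\mathrm{short}}g(X_i,Y_i)+\theta C(L,W)\Bigr)
\le\Bigl(\E\bigl[e^{g(X,Y)};X\le K\bigr]+\frac1N\Bigr)^N .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:merge}, $C(L,W)$ is at most the sum of the costs of the long blocks. After this replacement the expectation factorizes over the $N$ blocks, and \eqref{eq:long} bounds each factor.
\end{proof}

\subsection{Gaussian estimates}

Here $\rho=n/m$. Put $\bar X=X-\E X$, $\bar Y=Y-\E Y$, and $\tau^2=\mu/(1-\mu)^3$.

\begin{lem}[Short blocks]\label{lem:short}
Uniformly in $|s|,|t|\le K^{-3}$,
\[
\E\bigl[e^{s\bar X+t\bar Y};X\le K\bigr]
=1+\bigl(\tfrac12+o(1)\bigr)\bigl(\tau^2(s+\beta t)^2+\sigma^2t^2\bigr)+o(1/N).
\]
\end{lem}

\begin{proof}
On $\{X\le K\}$, the variable $V=s\bar X+t\bar Y$ is $O(1/K)$, so $e^V=1+V+(\frac12+O(1/K))V^2$. Dropping the restriction $X\le K$ changes the expectations of $1$, $V$, and $V^2$ by $O(\E[X^4;X>K])$, which is $o(1/N)$ by \eqref{eq:long}. Finally $\E V=0$, and by \eqref{eq:moments} the quadratic form $\E V^2$ converges to the positive definite form $\tau^2(s+\beta t)^2+\sigma^2t^2$.
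\end{proof}

\begin{prop}[Gaussian lower bound]\label{prop:gauss}
Let $k\sim N$ and $\sqrt N\ll x\ll N/K^3$. For every neighbourhood $G$ of a point $(u,v)\in\R^2$,
\[
\liminf\frac N{x^2}\log\Prob\Bigl(\frac{(S_k-\E S_k,\ T_k-\E T_k)}x\in G\Bigr)
\ge-\frac{u^2}{2\tau^2}-\frac{(v-\beta u)^2}{2\sigma^2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:long}, the first $k$ blocks are all short with probability tending to $1$. Given this event they are still i.i.d. Lemma~\ref{lem:short}, at the point $(sx/N,tx/N)$, shows that the G\"artner--Ellis theorem applies to the conditional law, with speed $x^2/N$ and $\phi(s,t)=\frac12(\tau^2(s+\beta t)^2+\sigma^2t^2)$. The right-hand side above is $-\phi^*(u,v)$.
\end{proof}

For upper bounds we use $Z=\bar Y-\beta\bar X$ and its copies $Z_i$. Since $\E S_N=m$,
\begin{equation}\label{eq:regress}
T_N-\E T_N=\sum_{i=1}^NZ_i\qquad\text{on }\{S_N=m\}.
\end{equation}
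By Lemma~\ref{lem:short}, uniformly in $|t|\le t_N:=K^{-3}/(1+\beta)$,
\begin{equation}\label{eq:Z}
\E\bigl[e^{tZ};X\le K\bigr]=1+\bigl(\tfrac12+o(1)\bigr)\sigma^2t^2+o(1/N).
\end{equation}

\section{Proofs: sparse tables}\label{sec:sparse}

Inequalities below are meant for $N$ large enough. We may assume that $y>0$. Indeed, the case $y=1$, $\alpha=1/2+\eta$ of Theorems~\ref{th:lmd} and~\ref{th:upper}\,(i) shows that $\Prob(d\le\E d)$ and $\Prob(d\ge\E d)$ are at least $\exp(-O(N^{2\eta}))$ for every small $\eta>0$. So all the limits at $y=0$ are $0$, as claimed.

In \eqref{eq:declow} we take $h=(1-\mu)^{-3}$, which \eqref{eq:moments} allows. The proof of the main theorem, in Sections~\ref{sec:three} and~\ref{sec:four}, does not depend on Sections~\ref{sec:lmd} and~\ref{sec:lld}.

\subsection{Lower moderate deviations -- Theorem \ref{th:lmd}}\label{sec:lmd}

Take $\rho=n/m$. The event is $\{d\le\E T_N-z\}$ with $z=N^\alpha y+O(1)$.

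\paragraph{Upper bound.}
Let $t=z/(N\sigma^2)\le t_N$. On a long block, $-tZ\le t(\beta X+\E Y)\le C(X,Y)/2$. So \eqref{eq:long} and \eqref{eq:Z} give $\E e^{-tZ}=1+(\frac12+o(1))\sigma^2t^2$. By \eqref{eq:janson} and \eqref{eq:regress},
\[
\Prob(d\le\E T_N-z)\le Ne^{-tz}\bigl(\E e^{-tZ}\bigr)^N=\exp\Bigl(-(1+o(1))\frac{z^2}{2N\sigma^2}\Bigr).
\]

\paragraph{Lower bound.}
Fix $\varepsilon>0$ and apply \eqref{eq:declow} with $a=\E T_N-z$ and $r=\lceil\varepsilon z\rceil$. For $k=N-r$, we have $\E S_k=m-(1+\beta+o(1))r$ and $\E T_k\le\E T_N$. So the event on the right of \eqref{eq:declow} holds whenever $(S_k-\E S_k,T_k-\E T_k)/z$ lies in a small fixed neighbourhood of $\bigl((\beta+\frac12)\varepsilon,-1-2h\varepsilon\bigr)$. Apply Proposition~\ref{prop:gauss} with $x=z$ and let $\varepsilon\to0$. \qed

\subsection{Lower large deviations -- Theorem \ref{th:lld}}\label{sec:lld}

Take $\rho=\mu$, and let $b=\beta^2/2-y$ and $p=(1+\beta,b)$. By \eqref{eq:mean}, the event is $\{d\le a\}$ with $a=Nb+o(N)$. If $b<0$, it is eventually empty, and $\Lambda^*(p)=\infty$ because $Y\ge0$.

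Let $b>0$. The function $\Lambda^*$ is convex, nonnegative, and lower semicontinuous. It vanishes at the mean $(1+\beta,\beta^2/2)$, and it is finite at each atom $(l,0)$, $l\ge1$, of $(X,Y)$. The point $p$ is interior to the convex hull of these points, so $\Lambda^*$ is continuous at $p$. By convexity, $p$ also minimizes $\Lambda^*$ on the segment $\{1+\beta\}\times[0,b]$.

\paragraph{Upper bound.}
We have $\Prob(d\le a)=e^{o(N)}\Prob(S_N=m,T_N\le a)$. On the last event, $(S_N,T_N)/N$ is within $o(1)$ of that segment. Cram\'er's theorem, applied to shrinking compact neighbourhoods of the segment, gives $\limsup N^{-1}\log\Prob(d\le a)\le-\Lambda^*(p)$.

\paragraph{Lower bound.}
Apply \eqref{eq:declow} with $r=\lceil\varepsilon N\rceil$, and let $k=N-r$. The event on the right holds whenever $(S_k,T_k)/k$ lies in a small fixed neighbourhood of
\[
p_\varepsilon=\frac{(1+\beta-\varepsilon/2,\ b-2h\varepsilon)}{1-\varepsilon}.
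\]
Cram\'er's theorem gives $\liminf N^{-1}\log\Prob(d\le a)\ge-(1-\varepsilon)\Lambda^*(p_\varepsilon)$. Let $\varepsilon\to0$. \qed

\begin{rem}\label{rem:boundary}
If $n/m=\mu$ exactly, \eqref{eq:mean} gives $\E d<N\beta^2/2$. For $y=\beta^2/2$ the event in Theorem~\ref{th:lld} is then empty, whereas $\Lambda^*(1+\beta,0)$ is finite by convexity. So this value has to be excluded.
\end{rem}

\subsection{Upper deviations for \texorpdfstring{$\alpha<2$}{alpha<2} -- Theorems \ref{th:unified} and \ref{th:upper} (i)--(iii)}\label{sec:three}

Take $\rho=n/m$ and write $R=R_N(z)$. One of $x$ and $w$ is at least $z/2$ in the definition of $R$, so $R$ is of the order of $\min(z^2/N,\sqrt z)$. Hence
\begin{equation}\label{eq:Rrange}
N^{\eta'}\le R\le N^{1-\eta'}\qquad\text{for some }\eta'>0 .
\end{equation}
Also $R_N(z)\le R_N(\gamma z)\le\gamma^2R_N(z)$ for $\gamma\ge1$, so a shift of $z$ by $O(1)$ is harmless. For Theorem~\ref{th:unified} it is thus enough to show that $\log P\sim-R$, where $P=\Prob(d\ge\E T_N+z)$.

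\paragraph{Upper bound.}
Let $A=\sum_{\mathrm{short}}Z_i$. Long blocks satisfy $Z_i\le Y_i$, and $W\le m^2$ on $\{S_N=m\}$. So \eqref{eq:janson} and \eqref{eq:regress} give
\[
P\le N\sum_{w=0}^{m^2}\Prob(W=w,\ A\ge z-w).
\]
Fix $\theta\in(0,1)$. Apply \eqref{eq:master} with $g(X,Y)=tZ$, and use \eqref{eq:Z} and $C(L,W)\ge q\sqrt W$. For all $0\le t\le t_N$,
\[
\E\exp\bigl(tA+\theta q\sqrt W\bigr)\le\exp\Bigl(2+\frac{N\sigma^2t^2}{2\theta}\Bigr).
\]
Given $w$, put $x=(z-w)_+$ and $t=\min\bigl(\theta x/(N\sigma^2),\,t_N\bigr)$. Then $t(z-w)=tx$ and $N\sigma^2t^2/(2\theta)\le tx/2$. By Markov's inequality,
\[
\Prob(W=w,\ A\ge z-w)\le\exp\bigl(2-\theta q\sqrt w-tx/2\bigr).
\]
If $t=\theta x/(N\sigma^2)$, the exponent is at most $2-\theta R$, by the definition of $R$. Otherwise $t=t_N$ and $x\ge N\sigma^2t_N$. Since $Nt_N^3\to\infty$, this forces $tx/2\ge q\sqrt x$, and the exponent is at most $2-\theta q\sqrt z\le2-\theta R$.

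Thus $P\le N(m^2+1)e^{2-\theta R}$. Using \eqref{eq:Rrange} and letting $\theta\to1$, we get $\limsup R^{-1}\log P\le-1$.

\paragraph{Lower bound.}
Fix $\varepsilon\in(0,1)$ and choose $\delta\in(0,1/2)$ with $(\kappa+J(\delta))/\sqrt\delta\le(1+\varepsilon)q$. Let $(x^*,w^*)$ attain the minimum $R$, and put
\[
x=\max\bigl(x^*,\varepsilon\sqrt{NR}\bigr),\qquad w=\max(w^*,\varepsilon^2R^2),\qquad l=\bigl\lceil\sqrt{w/\delta}\,\bigr\rceil .
\]
Then $x+w\ge z$ and $x^2/(2N\sigma^2)+q\sqrt w\le(1+O(\varepsilon))R$. Moreover $x$ is of order $\sqrt{NR}$ and $l$ is of order $R$. So, by \eqref{eq:Rrange}, $\sqrt N\ll x\ll N/K^3$ and $1\ll l\ll x$. By \eqref{eq:decup} and independence,
\[
P\ge(1-\rho)\,\Prob(X=l,\ Y\ge w)\,\Prob(S_{N-1}\le m-l,\ T_{N-1}\ge\E T_N+x).
\]
By \eqref{eq:oneblock}, the first probability is at least $\exp(-(1+\varepsilon+o(1))q\sqrt w)$.

Fix $\gamma>0$. Since $l\ll x$, the second event holds whenever $(S_{N-1}-\E S_{N-1},T_{N-1}-\E T_{N-1})/x$ is within $\gamma/2$ of $(-\gamma,1+\gamma)$. Proposition~\ref{prop:gauss}, followed by $\gamma\to0$, shows that its probability is at least $\exp(-(1+o(1))x^2/(2N\sigma^2))$.

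Hence $\liminf R^{-1}\log P\ge-1-O(\varepsilon)$. Letting $\varepsilon\to0$ proves Theorem~\ref{th:unified}. \qed

\paragraph{The three regimes.}
Let $z=N^\alpha y$ and write
\[
R_N(z)=\min_{0\le t\le1}\Bigl[\frac{t^2z^2}{2N\sigma^2}+q\sqrt{(1-t)z}\Bigr].
\]
If $\alpha<2/3$, then $z^2/N\ll\sqrt z$. The minimizer tends to $1$ and $R_N(z)\sim z^2/(2N\sigma^2)$, which gives (i). If $\alpha>2/3$, then $z^2/N\gg\sqrt z$. The minimizer tends to $0$ and $R_N(z)\sim q\sqrt z$, which gives (iii).

If $\alpha=2/3$, then $R_N(z)=N^{1/3}\min_{[0,1]}f$, where $f(t)=t^2y^2/(2\sigma^2)+q\sqrt{(1-t)y}$. The inequality $f(t)<f(1)$ is equivalent to $(1+t)\sqrt{1-t}>2q\sigma^2y^{-3/2}$. The left-hand side has maximum $2(2/3)^{3/2}$, at $t=1/3$. So $\min f=f(1)$ exactly when $y\le\frac32(q\sigma^2)^{2/3}$. For larger $y$ the minimum is attained in $[0,1)$. There $f'(t)$ has the sign of $t^2(1-t)-q^2\sigma^4/(4y^3)$, which is negative at $0$, increases, and then decreases. So the minimizer is its smallest root $t(y)$ in $[0,1]$. This gives (ii). \qed

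\subsection{Upper large deviations for \texorpdfstring{$\alpha=2$}{alpha=2} -- Theorem \ref{th:upper} (iv)}\label{sec:four}

Take $\rho=\mu$, so that $\Lambda_0$ is the log-Laplace transform of $X$. The support of $X$ is $\{1,2,\dots\}$, so $\Lambda_0^*$ is infinite on $(-\infty,1)$, and finite and continuous on $[1,\infty)$. Let $a=\E d+N^2y\sim N^2y$ and
\[
F(c)=C(c,y)+\Lambda_0^*(1+\beta-c)\qquad(c>0).
\]
The function $F$ is finite and continuous for $\sqrt{2y}<c\le\beta$, and infinite elsewhere. With the substitution $c=\sqrt{y/\delta}$, both cases of (iv) say that $N^{-1}\log\Prob(d\ge a)\to-\inf F$.

\paragraph{Lower bound.}
We may assume that $\sqrt{2y}<\beta$. Let $\sqrt{2y}<c<\beta$ and $l=\lfloor cN\rfloor$. By \eqref{eq:decup}, \eqref{eq:oneblock}, and Cram\'er's theorem,
\[
\Prob(d\ge a)\ge(1-\mu)\,\Prob(X=l,\ Y\ge a)\,\Prob(S_{N-1}\le m-l)\ge e^{-N(F(c)+o(1))}.
\]
By continuity, the infimum of $F$ over these $c$ is $\inf F$.

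\paragraph{Upper bound.}
The short blocks contribute at most $NK^2$ to $T_N$. So $T_N\ge a$ implies $W\ge w$, where $w=a-NK^2\sim N^2y$. On $\{S_N=m\}$ the variable $L$ takes at most $m+1$ values. Hence, for some integer $l=l_N\le m$,
\[
\Prob(d\ge a)\le e^{o(N)}\,\Prob(S_N=m,\ L=l,\ W\ge w).
\]
Pass to a subsequence along which $N^{-1}\log\Prob(d\ge a)$ tends to its upper limit, which we may assume finite, and $l/N$ tends to some $c$. Since $W\le L^2/2$, we have $c\ge\sqrt{2y}>0$.

On the last event, the short blocks have total length $m-l$, and $C(L,W)\ge C(l,w)$. Fix $\theta\in(0,1)$ and $s$ with $\Lambda_0(s)<\infty$. Markov's inequality and \eqref{eq:master}, with $g(X,Y)=sX$, give
\[
\Prob(S_N=m,\ L=l,\ W\ge w)\le e^{-s(m-l)-\theta C(l,w)}\bigl(e^{\Lambda_0(s)}+1/N\bigr)^N .
\]
Since $J$ is lower semicontinuous, $\liminf C(l,w)/N\ge C(c,y)$. Therefore
\[
\limsup\frac1N\log\Prob(d\ge a)\le-\theta C(c,y)-\bigl(s(1+\beta-c)-\Lambda_0(s)\bigr).
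\]
Optimizing in $s$ and letting $\theta\to1$ gives the bound $-F(c)\le-\inf F$. This completes the proof of Theorem~\ref{th:upper}. \qed

\end{document}
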